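\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the maximum of a martingale whose terminal value is a polynomial in independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the constants in Doob's maximal inequalities depend on $d$ when the terminal value is a polynomial of degree $d$ in arbitrary independent random variables, with values in a Banach space. In $L^1$, where no such inequality holds for general martingales, the best constant lies between $d+1$ and $24d+4$. The upper bound remains valid when the norm is replaced by any non-negative lower semicontinuous convex function. In $L^p$, $1<p<\infty$, the best constant falls short of $p/(p-1)$ by an amount of exact order $d^{-2}$. The upper bounds come from pathwise inequalities and an entropy estimate, and the lower bounds from explicit martingales. We also obtain the sharp orders for square functions and for maxima in several parameters.
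\end{abstract}

\section{Introduction}

Doob's inequality bounds the $L^p$ norm of the maximum of a martingale by $p/(p-1)$ times that of its terminal value. The constant is optimal, and there is no such bound for $p=1$. Sums $S_k$ of independent centred random variables behave better: Doob \cite[Chapter VII]{Doo53} proved that $\E\max_{k\le n}|S_k|\le 8\,\E|S_n|$. This estimate was refined, and extended to convex functions, by Klass \cite{Kla89,Kla93}. Choi and Klass \cite{CK97} then showed that for real summands, and increasing convex functions of the one-sided maximum, the best constant is $2$.

Sums are the polynomials of degree one. For higher degree there is a large theory, built on symmetrisation and decoupling, see Kwapie\'n and Woyczy\'nski \cite{KW92} and de la Pe\~na and Gin\'e \cite{dlPG99}. Bourgain \cite{Bou80} proved that the Hoeffding decomposition of a real polynomial of bounded degree is unconditional in $L^1$, and the structure of these spaces was developed by Rzeszut and Wojciechowski \cite{RW19} and Rzeszut \cite{Rze19}. Combined with the inequalities of Khintchine and Davis \cite{Dav70}, Bourgain's theorem gives an $L^1$ maximal inequality in each fixed degree. The resulting constant grows at least exponentially with the degree, because the unconditional constant does. For Rademacher or Gaussian variables, hypercontractivity and Doob's $L\log L$ inequality give a linear bound at once. For arbitrary independent variables we know of no earlier subexponential bound.

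In this paper we find the correct order. Let $X_1,\dots,X_n$ be independent. We call $f$ a \emph{polynomial of degree at most $d$} if
\[
f=\sum_{|I|\le d}\varphi_I\big((X_i)_{i\in I}\big),
\]
where $I$ runs over subsets of $\{1,\dots,n\}$ and the summands are integrable, with values in a separable real Banach space $B$. Put $f_k=\E[f\,|\,X_1,\dots,X_k]$. For $d\ge1$ and $1\le p<\infty$, let $D_p(d)$ be the smallest constant such that
\begin{equation}\label{eq:def}
\Big\|\max_{0\le k\le n}\|f_k\|\Big\|_p\le D_p(d)\,\|f\|_p
\end{equation}
for every such $f$, whatever $n$, $B$ and the laws of the $X_i$ may be.

We have two main results. The first is that $d+1\le D_1(d)\le 24d+4$, and that more generally
\begin{equation}\label{eq:convex}
\E\max_{0\le k\le n}\Phi(f_k)\le(24d+4)\,\E\,\Phi(f)
\end{equation}
for non-negative convex $\Phi$. No growth condition is imposed on $\Phi$, and $f$ is not dilated on the right-hand side. The second is that for each $p>1$
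\begin{equation}\label{eq:Lp}
\frac{c_p}{d^2}\le\frac{p}{p-1}-D_p(d)\le\frac{C_p}{d^2}.
\end{equation}

Several of our tools are standard. Pathwise inequalities for the maximum go back to the martingales of Az\'ema and Yor \cite{AY79}, and were used to prove Doob's inequalities by Acciaio et al.\ \cite{ABPST13}. Applying hypercontractivity on a cube spanned by two independent copies of the sample is a device of de la Pe\~na and Montgomery-Smith \cite{dlPM94}. The main new steps are Proposition~\ref{prop:entropy}, which returns from that cube to the original martingale at a cost independent of $d$, and the weighted inequality \eqref{eq:path2}, which detects the gap in \eqref{eq:Lp}.

\subsection{Motivation}

The question is a natural one for martingale Hardy spaces. Every integrable function of $n$ independent variables is a polynomial of degree at most $n$. Thus $D_1(d)$ measures how quickly $H^1$ separates from $L^1$ as one moves from sums to general martingales. The difficulty is that bounded degree gives no additional integrability. Already for $d=1$, a non-negative polynomial with mean one may be carried by an event of arbitrarily small probability, so that its $L\log L$ norm is arbitrarily large.

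The result also has a statistical reading. If $f$ is a canonical $U$-statistic of order $d$, written without normalisation, then $f_k$ is the same statistic computed from the first $k$ observations. For a stopping time $\kappa\le n$, Jensen's inequality gives $\E\Phi(f_\kappa)\le\E\Phi(f)$. By \eqref{eq:convex}, choosing $\kappa$ with full knowledge of the sample gains a factor of order at most $d$. In particular, any bound on $\E(\|f\|-t)^+$ passes to the maximum at the same level $t$, with a loss that stays small when the order grows with the sample size.

\subsection{Notation}

We write $X=(X_1,\dots,X_n)$, $\F_k=\sigma(X_1,\dots,X_k)$ and $\E_k=\E[\,\cdot\,|\F_k]$, with $\F_0$ trivial. We identify an $\F_n$-measurable variable $g$ with a measurable function of $X$, and put $g_k=\E_kg$. By Fubini's theorem, if the first $k$ variables of a polynomial of degree at most $d$ are frozen, then for almost all frozen values we obtain a polynomial of degree at most $d$ in the other variables.

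For a sequence $(x_k)$ we put $\Delta x_k=x_k-x_{k-1}$. The conjugate exponent of $p$ is $q=p/(p-1)$. The letters $c_p,C_p$ denote positive constants which depend only on $p$ and may change between occurrences. Averaging over $\eps\in\{-1,1\}^n$ is denoted by $\E_\eps$. For $G:\{-1,1\}^n\to[0,\infty)$ we let
\[
\Ent_\eps G=\E_\eps[G\log G]-\E_\eps G\,\log\E_\eps G,\qquad 0\log0=0 .
\]

\section{Bounds for the maximum}

The argument has three stages. We first prove two inequalities for deterministic sequences. Next we bound the expected maximum of a non-negative martingale by an entropy computed on a random cube. Finally we combine these to obtain the upper bounds on the maximum in \eqref{eq:convex} and \eqref{eq:Lp}. The martingales which show that the orders are sharp are constructed in Section~\ref{sec:sharp}.

\subsection{Pathwise inequalities}

Fix $p>1$ and real numbers $x_0,\dots,x_n$ with $x_0>0$. Let $s_k=\max_{j\le k}x_j$, let $s_{-1}=0$, and define
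\begin{equation}\label{eq:alpha}
\alpha_k=\sum_{j=0}^k\Big(1-\frac{s_{j-1}^p}{s_j^p}\Big).
\end{equation}
The quantity $\alpha_k$ counts the scales through which the maximum has passed, with a single jump counting for at most one. The first inequality below is the known pathwise form of Doob's inequality \cite{ABPST13}. The second is a weighted companion to it.

\begin{prop}\label{prop:path}
We have
\begin{align}
s_0^p&\le s_n^{p-1}\big(px_n-(p-1)s_n\big)-p\sum_{k=1}^ns_{k-1}^{p-1}\Delta x_k,\label{eq:path1}\\
s_n^p&\le\alpha_ns_n^{p-1}\big(px_n-(p-1)s_n\big)-p\sum_{k=1}^n\alpha_{k-1}s_{k-1}^{p-1}\Delta x_k.\label{eq:path2}
\end{align}
\end{prop}

\begin{proof}
Let $(u_k)$ be a non-negative sequence which changes only at those $k$ with $x_k=s_k$. Then $H_k=pu_ks_k^{p-1}$ satisfies $(s_k-x_k)\Delta H_k=0$. Since $s_0=x_0$, summation by parts gives
\[
(s_n-x_n)H_n=\sum_{k=1}^nH_{k-1}(\Delta s_k-\Delta x_k)\le\sum_{k=1}^nu_{k-1}(s_k^p-s_{k-1}^p)-\sum_{k=1}^nH_{k-1}\Delta x_k,
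\]
where the inequality is the convexity of $s\mapsto s^p$. Taking $u_k=1$ gives \eqref{eq:path1}. Taking $u_k=\alpha_k$ gives \eqref{eq:path2}, because
\[
\sum_{k=1}^n\alpha_{k-1}(s_k^p-s_{k-1}^p)=\alpha_ns_n^p-s_0^p-\sum_{k=1}^ns_k^p\,\Delta\alpha_k=\alpha_ns_n^p-s_n^p.\qedhere
\]
\end{proof}

On the paths of a martingale in $L^p$, the sums in \eqref{eq:path1} and \eqref{eq:path2} are integrable and have mean zero. In particular, take $p=2$ in \eqref{eq:path1} and use $2sx\le\frac12s^2+2x^2$. For a non-negative square integrable martingale $Z$ with constant $Z_0>0$ we obtain
\begin{equation}\label{eq:L2}
\E\max_kZ_k^2\le4\,\E Z_n^2-2Z_0^2 .
\end{equation}

\subsection{Entropy on a random cube}

Let $X^{(1)}$ and $X^{(-1)}$ be independent copies of $X$. For $\eps\in\{-1,1\}^n$ put $X^\eps=(X_1^{(\eps_1)},\dots,X_n^{(\eps_n)})$, so that each $X^\eps$ has the law of $X$. For an integrable function $g\ge0$ define
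\[
\Hc(g)=\E\big[\Ent_\eps\,g(X^\eps)\big].
\]
By Jensen's inequality, $\Hc(g)$ is at most the usual entropy of $g$. It can be far smaller, since it never exceeds $n\log2\cdot\E g$. The next result shows that it can nevertheless replace the usual entropy in Doob's $L\log L$ inequality.

\begin{prop}\label{prop:entropy}
For every integrable $g\ge0$,
\[
\E\max_{0\le k\le n}g_k\le2\,\E g+\frac{4}{\log2}\,\Hc(g).
\]
\end{prop}

\begin{proof}
We may assume $\E g>0$. Let $v_k=\E\Var(\sqrt{g_k}\,|\,\F_{k-1})$, and consider the martingale
\[
Z_k=\sqrt{g_0}+\sum_{j=1}^k\big(\sqrt{g_j}-\E_{j-1}\sqrt{g_j}\big).
\]
As $\E_{j-1}\sqrt{g_j}\le\sqrt{g_{j-1}}$, we have $Z_k\ge\sqrt{g_k}$. Also $\E Z_n^2=\E g+\sum_kv_k$. Hence \eqref{eq:L2} gives $\E\max_kg_k\le2\E g+4\sum_kv_k$, and it remains to prove that
\begin{equation}\label{eq:Hv}
\Hc(g)\ge\log2\sum_{k=1}^nv_k .
\end{equation}

For $a,b\ge0$ let
\[
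J(a,b)=\frac a2\log\frac{2a}{a+b}+\frac b2\log\frac{2b}{a+b},\qquad J(0,0)=0 .
\]
This function is continuous and convex on $[0,\infty)^2$, by the joint convexity of $(x,y)\mapsto x\log(x/y)$. It satisfies the known inequality (see \cite{Lin91})
\begin{equation}\label{eq:J}
J(a,b)\ge\frac{\log2}{2}\,(\sqrt a-\sqrt b)^2 .
\end{equation}
To check \eqref{eq:J}, put $z=(a-b)^2/(a+b)^2\in[0,1]$ and expand
\[
\frac{2J(a,b)}{a+b}=\sum_{j\ge1}\beta_jz^j,\qquad\frac{(\sqrt a-\sqrt b)^2}{a+b}=1-\sqrt{1-z}=\sum_{j\ge1}\gamma_jz^j,
\]
where $\beta_j=\frac1{2j(2j-1)}$ and $\gamma_j=\frac{4^{-j}}{2j-1}\binom{2j}{j}$. The ratio $\gamma_j/\beta_j$ increases with $j$ and equals $3/2>1/\log2$ at $j=2$. So $\beta_j-\gamma_j\log2<0$ for $j\ge2$. Since $\sum\beta_j=\log2$ and $\sum\gamma_j=1$,
\[
\sum_{j\ge1}(\beta_j-\gamma_j\log2)z^j\ge z\sum_{j\ge1}(\beta_j-\gamma_j\log2)=0 .
\]

Now let $G_k(\eps_1,\dots,\eps_k)$ be the average of $g(X^\eps)$ over $\eps_{k+1},\dots,\eps_n$. Telescoping $\E_\eps[G_k\log G_k]$ in $k$, we get
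\[
\Ent_\eps\,g(X^\eps)=\sum_{k=1}^n\E_\eps\,J\big(G_k(\eps_1,\dots,\eps_{k-1},1),\,G_k(\eps_1,\dots,\eps_{k-1},-1)\big).
\]
Fix $k$ and $\eps_1,\dots,\eps_{k-1}$, and condition on $X_i^{(1)},X_i^{(-1)}$ for $i\le k$. The two arguments of $J$ have conditional means
\[
b_\pm=g_k\big(X_1^{(\eps_1)},\dots,X_{k-1}^{(\eps_{k-1})},X_k^{(\pm1)}\big).
\]
By Jensen's inequality and \eqref{eq:J}, the corresponding value of $J$ has expectation at least
\[
\E J(b_+,b_-)\ge\frac{\log2}{2}\,\E\big(\sqrt{b_+}-\sqrt{b_-}\big)^2=v_k\log2 .
\]
The equality holds because $b_+$ and $b_-$ are independent and identically distributed given their first $k-1$ arguments. Summing over $k$ proves \eqref{eq:Hv}.
\end{proof}

For polynomials, $\Hc$ is controlled by hypercontractivity. We use two results about the cube $\{-1,1\}^n$ with its uniform measure. Let $T_t$ multiply each Walsh function of degree $j$ by $t^j$. This is a Markov operator preserving the uniform measure when $|t|\le1$. Bonami's inequality \cite{Bon70} states that $\|T_tG\|_r\le\|G\|_p$ for real $G$, when $1<p<r$ and $0\le t\le\sqrt{(p-1)/(r-1)}$. A consequence \cite[Theorem 9.22]{OD14} is that $\|F\|_2\le e^d\|F\|_1$ for real Walsh polynomials $F$ of degree at most $d$.

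\begin{lemma}\label{lem:cube}
Let $f$ be a polynomial of degree at most $d$.
\begin{enumerate}
\item[(i)] If $B=\R$, then $\Hc(|f|)\le2d\,\E|f|$.
\item[(ii)] If $1<p<\infty$ and $f\in L^p$, then $\Hc(\|f\|^p)\le2pq\,d\,\E\|f\|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X^{(1)}$ and $X^{(-1)}$. Then $F(\eps)=f(X^\eps)$ is a sum of functions of at most $d$ signs each, hence a Walsh polynomial of degree at most $d$. It is enough to prove the bounds for $F\not\equiv0$, with norms taken on the cube, and then take expectations. Let $1\le p<r$. Jensen's inequality for the logarithm, under the probability with density $\|F\|^p/\|F\|_p^p$, gives
\begin{equation}\label{eq:jensen}
\Ent_\eps\|F\|^p\le\frac{pr}{r-p}\,\log\Big(\frac{\|F\|_r}{\|F\|_p}\Big)\,\|F\|_p^p .
\end{equation}
The choice $p=1$, $r=2$ yields (i).

For (ii) take $r=4p-3$. We derive the required moment comparison by a standard argument, cf.\ \cite{Bor79,EI20}. The map $t\mapsto T_tF$ is a polynomial of degree at most $d$ with values in $L^p(\{-1,1\}^n;B)$, and its norm is at most $\|F\|_p$ on $[-1,1]$. Chebyshev's extremal property, applied after composing with a linear functional, gives $\|T_2F\|_p\le(2+\sqrt3)^d\|F\|_p$. Since $\|F\|=\|T_{1/2}T_2F\|\le T_{1/2}\|T_2F\|$ pointwise, Bonami's inequality gives $\|F\|_r\le4^d\|F\|_p$. We conclude by \eqref{eq:jensen}, as $\frac{p(4p-3)}{3(p-1)}\log4\le2pq$.
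\end{proof}

\subsection{Probabilistic bounds}

Call a non-negative adapted sequence $a_0,\dots,a_n$ \emph{admissible} if its tails $R_k=\sum_{j\ge k}a_j$ satisfy $\E_kR_k\le1$ for every $k$. The estimates above will be used in the following dual form. The passage to it is a classical summation by parts, see Garsia \cite{Gar73}.

\begin{prop}\label{prop:dual}
Let $f$ be a polynomial of degree at most $d$. Suppose that either
\begin{enumerate}
\item[(i)] $B=\R$, $g=|f|$ and $K=12d+2$, or
\item[(ii)] $1<p<\infty$, $g=\|f\|^p$ is integrable and $K=12pq\,d+2$.
\end{enumerate}
Then, for every admissible sequence,
\begin{equation}\label{eq:dual}
\E_k[gR_k]\le K\,\E_kg\quad(0\le k\le n),\qquad\text{and}\qquad\E[gR_0^2]\le2K^2\,\E g .
\end{equation}
\end{prop}

\begin{proof}
Put $g_k^*=\max_{j\le k}g_j$ and $g^*_{-1}=0$. Since $8/\log2<12$, Proposition~\ref{prop:entropy} and Lemma~\ref{lem:cube} give $\E g_n^*\le K\E g$. Therefore
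\[
\E[gR_0]=\E\sum_{j=0}^na_jg_j\le\E\sum_{j=0}^na_jg_j^*=\E\sum_{k=0}^n\Delta g_k^*\,\E_kR_k\le\E g_n^*\le K\E g .
\]
This is the first claim for $k=0$. For general $k$, freeze $X_1,\dots,X_k$ and apply it to the resulting polynomial and to $a_k,\dots,a_n$. Finally, $R_0^2\le2\sum_ka_kR_k$, so that
\[
\E[gR_0^2]\le2\sum_k\E\big[a_k\,\E_k[gR_k]\big]\le2K\sum_k\E[a_kg]=2K\,\E[gR_0]\le2K^2\E g.\qedhere
\]
\end{proof}

We can now state the main results. We prove the upper bounds on the maximum here, and the assertions of sharpness in Section~\ref{sec:sharp}.

\begin{theorem}[Convex functions]\label{thm:convex}
Let $f$ be a polynomial of degree at most $d$, and let $\Phi:B\to[0,\infty]$ be convex and lower semicontinuous. Then
\[
\E\max_{0\le k\le n}\Phi(f_k)\le(24d+4)\,\E\,\Phi(f).
\]
No constant smaller than $d+1$ is possible, even for $B=\R$ and $\Phi(x)=|x|$. In particular, $d+1\le D_1(d)\le24d+4$.
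\end{theorem}

\begin{theorem}[Moments]\label{thm:Lp}
For every $1<p<\infty$ there are $c_p,C_p>0$ such that
\[
q-\frac{C_p}{d^2}\le D_p(d)\le q-\frac{c_p}{d^2},\qquad d\ge1 .
\]
The lower bound holds even if only real polynomials are allowed in \eqref{eq:def}.
\end{theorem}

The first proof damps each term of a sum by a decreasing function of its tail. The same device appears in Jones's construction of bounded solutions of the $\bar\partial$ equation \cite{Jon83}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:convex}]
We may assume $\E\Phi(f)<\infty$. Let $\kappa$ be the first index at which $\Phi(f_k)$ is maximal, and put $a_k=\Prob(\kappa=k\,|\,\F_k)$. This sequence is admissible, because $\E_kR_k=\Prob(\kappa\ge k\,|\,\F_k)$. Moreover
\begin{equation}\label{eq:linearise}
\E\max_k\Phi(f_k)=\E\sum_{k=0}^na_k\Phi(f_k).
\end{equation}
Set $K=12d+2$ and $w(t)=(1-\frac t{2K})^+$.

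Let $\ell$ be a continuous affine function on $B$ with $\ell\le\Phi$. Then $\ell(f)$ is a real polynomial of degree at most $d$, and $\Phi\ge\ell^+$. By Proposition~\ref{prop:dual}(i),
\begin{align*}
\E_k\big[\Phi(f)\,w(R_k)\big]&\ge\E_k\,\ell(f)^+-\frac1{2K}\,\E_k\big[|\ell(f)|\,R_k\big]\\
&\ge\E_k\,\ell(f)^+-\frac12\,\E_k|\ell(f)|=\frac12\,\ell(f_k).
\end{align*}
As $B$ is separable, $\Phi$ is the supremum of countably many such $\ell$. Hence $\Phi(f_k)\le2\,\E_k[\Phi(f)w(R_k)]$ almost surely, and \eqref{eq:linearise} gives
\[
\E\max_k\Phi(f_k)\le2\,\E\Big[\Phi(f)\sum_{k=0}^na_kw(R_k)\Big].
\]
With $R_{n+1}=0$, the intervals $(R_{k+1},R_k]$ are disjoint and have lengths $a_k$. Since $w$ is non-increasing, on every path
\[
\sum_{k=0}^na_kw(R_k)\le\int_0^\infty w(t)\,\mathrm dt=K .
\]
The inequality follows, with constant $2K=24d+4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Lp}]
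Let $Y=\|f\|$ and assume $\E Y^p=1$. We apply Proposition~\ref{prop:path} to the martingale $x_k=\E_kY$, so that $s_k$ and $\alpha_k$ are now random. Note that $x_0>0$, $x_n=Y$ and $\max_k\|f_k\|\le s_n$.

We first bound $\alpha_n$. For $j\ge1$, separating the cases $x_j\le s_{j-1}$ and $x_j>s_{j-1}$ shows that
\[
\frac{\Delta s_j}{s_{j-1}}=\frac{x_j}{s_{j-1}}-\frac{x_j}{s_j}.
\]
By the martingale property, $\E_k\sum_{j>k}\Delta s_j/s_{j-1}=x_k/s_k-\E_k[x_n/s_n]\le1$. The $j$th summand in \eqref{eq:alpha} is at most $1$, and for $j\ge1$ it is also at most $p\,\Delta s_j/s_{j-1}$. So these summands, divided by $1+p$, form an admissible sequence. With $K=12pq\,d+2$, Proposition~\ref{prop:dual}(ii) gives
\begin{equation}\label{eq:alpha2}
\E[Y^p\alpha_n^2]\le2(1+p)^2K^2 .
\end{equation}

Next put
\[
V=s_n/q,\qquad\theta=1-\E V^p,\qquad\Gamma=Y^p-V^p-pV^{p-1}(Y-V)\ge0 .
\]
We have $px_n-(p-1)s_n=p(Y-V)$. Taking expectations in \eqref{eq:path1} shows that $\E[V^{p-1}(Y-V)]\ge0$, and therefore $0\le\E\Gamma\le\theta$. Taking expectations in \eqref{eq:path2}, and dividing by $q^{p-1}$, gives
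\begin{equation}\label{eq:uncertainty}
q(1-\theta)\le p\,\E\big[\alpha_nV^{p-1}(Y-V)^+\big].
\end{equation}
If $V\le t\le Y$, then $t^{p-2}\ge V^{2p-2}Y^{-p}$. Hence on $\{Y>V\}$
\[
\Gamma=p(p-1)\int_V^Yt^{p-2}(Y-t)\,\mathrm dt\ge\frac{p(p-1)}2\,V^{2p-2}\,Y^{-p}\,(Y-V)^2 .
\]
It follows that $pV^{p-1}(Y-V)^+\le(2q\,\Gamma\,Y^p)^{1/2}$ everywhere. Insert this in \eqref{eq:uncertainty}, and use the Cauchy--Schwarz inequality and \eqref{eq:alpha2}. We obtain
\[
1-2\theta\le(1-\theta)^2\le\frac2q\,\E\Gamma\;\E[Y^p\alpha_n^2]\le4(1+p)^2K^2\,\theta .
\]
Thus $\theta\ge(4(1+p)^2K^2+2)^{-1}$, and
\[
\|s_n\|_p=q(1-\theta)^{1/p}\le q-\frac{\theta}{p-1}\le q-\frac{c_p}{d^2}.\qedhere
\]
\end{proof}

\section{Proofs that the orders are sharp via explicit martingales}\label{sec:sharp}

The two theorems call for different martingales. For $p=1$ the maximum grows through $d$ rare and very large jumps. For $p>1$ it grows in small steps, over a number of scales proportional to $d$.

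\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:convex}]
Fix $0<t<1$, and let $X_1,\dots,X_d$ be independent with
\begin{equation}\label{eq:rare}
\Prob(X_i=1/t)=t,\qquad\Prob(X_i=0)=1-t .
\end{equation}
Take $f=X_1\cdots X_d$, so that $f_k=X_1\cdots X_k$ and $\E|f|=1$. For $0\le j<d$ the maximum equals $t^{-j}$ with probability $t^j(1-t)$, and it equals $t^{-d}$ with probability $t^d$. Hence
\begin{equation}\label{eq:example}
\E\max_{0\le k\le d}f_k=1+d(1-t).
\end{equation}
Letting $t\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Lp}]
By enlarging $C_p$ we may assume that $d$ is as large as we wish, depending on $p$. Put $L=4^{-p}d/2$, and assume $L\ge\max(2,q)$. We first build a martingale which is nearly extremal for Doob's inequality, and then approximate its terminal value by a polynomial.

Consider a Poisson process of unit rate on $[0,\infty)$. Let $\tau$ be its first point and $N$ the number of its points in $[0,L]$. Let $X_i$ be its restriction to $((i-1)L/n,\,iL/n]$, for $1\le i\le n$. These restrictions are independent. With $\chi(x)=x(1-x)$, define for $0\le t\le L$
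\[
m(t)=e^{t/p}\chi(t/L),\qquad h(t)=m(t)-m'(t)=e^{t/p}\Big(\frac{\chi(t/L)}q-\frac{\chi'(t/L)}L\Big),
\]
and set $m=h=0$ on $(L,\infty)$. Then $h(\tau)$ is a function of $X$, and
\[
\E[h(\tau)\,|\,\tau>t]=e^t\int_t^L\big(m(u)-m'(u)\big)e^{-u}\,\mathrm du=m(t),\qquad0\le t\le L .
\]
So $\E_kh(\tau)=m(kL/n)$ on $\{\tau>kL/n\}$. By the continuity of $m$ and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\Big\|\max_k|\E_kh(\tau)|\Big\|_p\ge\|m(\tau)\|_p .
\end{equation}

Writing $\eta=q/L\le1$, we have
\[
\|m(\tau)\|_p^p=L\int_0^1\chi^p,\qquad\|h(\tau)\|_p^p=\frac{L}{q^p}\int_0^1|\chi-\eta\chi'|^p .
\]
For all real $u$, $|1-u|^p\le1-pu+C_p(u^2+|u|^{\max(p,2)})$. Apply this with $u=\eta\chi'/\chi$, multiply by $\chi^p$ and integrate. The linear term disappears because $\int_0^1\chi^{p-1}\chi'=0$. The remainder is at most $C_p\eta^2$, because $|\chi'|\le1$ and $\int_0^1\chi^{p-2}<\infty$. Consequently
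\begin{equation}\label{eq:ratio}
\|h(\tau)\|_p\le\frac1q\Big(1+\frac{C_p}{d^2}\Big)\|m(\tau)\|_p .
\end{equation}

We now truncate the inclusion--exclusion formula for $h(\tau)$. Let $t_1<\dots<t_N$ be the points in $[0,L]$, and put
\[
f=\sum_{\substack{P\subseteq\{t_1,\dots,t_N\}\\1\le|P|\le d}}(-1)^{|P|-1}h(\max P)=\sum_{i=1}^Nh(t_i)\sum_{j=0}^{d-1}(-1)^j\binom{i-1}{j}.
\]
Group the sets $P$ according to which of the $n$ intervals they meet. Each group contributes an integrable function of at most $d$ of the $X_i$. So $f$ is a real polynomial of degree at most $d$, for every $n$. The inner sum on the right equals $1$ for $i=1$, and $(-1)^{d-1}\binom{i-2}{d-1}$ for $i\ge2$. Since $|h|\le e^{L/p}$,
\[
|f-h(\tau)|\le e^{L/p}\binom Nd\le e^{L/p}e^{-d}(1+e)^N\le e^{L/p-d}\,4^N .
\]
As $\E4^{pN}=\exp(L(4^p-1))$, we get $\E|f-h(\tau)|^p\le\exp(4^pL-pd)$. By the choice of $L$, this gives $\|f-h(\tau)\|_p\le e^{-d/2}$.

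Finally, apply \eqref{eq:def} to $f$ and Doob's inequality to $f-h(\tau)$. Together with \eqref{eq:fatou}, this yields
\[
\|m(\tau)\|_p\le D_p(d)\big(\|h(\tau)\|_p+e^{-d/2}\big)+q\,e^{-d/2}.
\]
For large $d$ we have $\|m(\tau)\|_p\ge1$, and \eqref{eq:ratio} then gives $D_p(d)\ge q-C_pd^{-2}$.
\end{proof}

\begin{remark}
The cut-off $\chi$ is of the kind used for finite sections of Hardy's inequality, where the correction to the constant is likewise the inverse square of the number of scales, see \cite{Wil70}. In Theorem~\ref{thm:Lp} the number of variables is unrestricted, and it is the degree that limits the number of scales, through \eqref{eq:alpha2}.
\end{remark}

\section{On uniformity in $p$, square functions and several parameters}

We turn to three consequences of Theorem~\ref{thm:convex}, each of sharp order in $d$. The first describes the transition between our two theorems as $p$ approaches $1$.

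\begin{prop}
For all $d\ge1$ and $1<p<\infty$,
\[
\tfrac14\min(q,d)\le D_p(d)\le28\min(q,d).
\]
\end{prop}

\begin{proof}
Doob's inequality, and Theorem~\ref{thm:convex} with $\Phi=\|\cdot\|^p$, give $D_p(d)\le\min(q,(24d+4)^{1/p})$. For the lower bound, let $f$ be the product of $j=\min(d,\lfloor q\rfloor)$ independent variables with the law \eqref{eq:rare} for $t=1/2$. Then $\|f\|_p=2^{j/q}\le2$. By \eqref{eq:example}, $\|\max_kf_k\|_p\ge1+j/2\ge\frac12\min(q,d)$.
\end{proof}

The second concerns the square function $[f]^{1/2}=(f_0^2+\sum_{k=1}^n(\Delta f_k)^2)^{1/2}$.

\begin{prop}
There is a universal constant $C$ such that $\E[f]^{1/2}\le Cd\,\E|f|$ for every real polynomial of degree at most $d$, where the left-hand side is the mean of the square function. The factor $Cd$ cannot be replaced by any number smaller than $(d+1)/2$.
\end{prop}

\begin{proof}
By Davis's inequality \cite{Dav70}, the mean of the square function is at most a universal multiple of $\E\max_k|f_k|$. So the bound follows from Theorem~\ref{thm:convex}. For the product of $d$ variables with the law \eqref{eq:rare} and $t=1/2$, we have $|\Delta f_k|=f_{k-1}$. The square function therefore dominates $\max_{k<d}f_k$, which has mean $(d+1)/2$ by \eqref{eq:example}.
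\end{proof}

For the third, let the independent variables be indexed by $i\in\{1,\dots,n\}^r$. For $k\in\{0,\dots,n\}^r$, let $f_k$ be the conditional expectation of $f$ given the $X_i$ with $i_1\le k_1,\dots,i_r\le k_r$.

\begin{prop}
If $f$ is a polynomial of degree at most $d$ and $\Phi$ is as in Theorem~\ref{thm:convex}, then
\[
\E\max_{k\in\{0,\dots,n\}^r}\Phi(f_k)\le(24d+4)^r\,\E\,\Phi(f).
\]
No constant smaller than $(1+\lfloor d/r\rfloor)^r$ is valid for all $n$.
\end{prop}

\begin{proof}
Let $\E^j_l$ integrate out the variables $X_i$ with $i_j>l$. These operators commute and do not increase the degree, and $f_k=\E^1_{k_1}\cdots\E^r_{k_r}f$. The array
\[
F=\big(\E^2_{k_2}\cdots\E^r_{k_r}f\big)_{k_2,\dots,k_r}
\]
is a polynomial of degree at most $d$ with values in a finite power of $B$. It remains so when all variables with the same $i_1$ are regarded as a single variable. Apply Theorem~\ref{thm:convex} to $F$ and to the convex function $(y_l)_l\mapsto\max_l\Phi(y_l)$. This removes the maximum over $k_1$ at the cost of a factor $24d+4$. Repeating the step for $k_2,\dots,k_r$ proves the inequality.

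For the lower bound let $e=\lfloor d/r\rfloor$ and $n=e+1$, and give every $X_i$ the law \eqref{eq:rare}. Let $f$ be the product of the $re$ variables whose index has exactly one coordinate different from $1$. Then $\E f=1$, and $\max_kf_k$ is a product of $r$ independent maxima, each with mean $1+e(1-t)$ by \eqref{eq:example}. Now let $t\to0$.
\end{proof}

\section*{Conclusions}

For polynomials in independent random variables, the degree alone controls how far the maximum of the associated martingale can exceed its terminal value. The best $L^1$ constant has order $d$, and for $p>1$ Doob's constant is approached at the rate $d^{-2}$. The upper bounds require no assumption on the laws of the variables or on the geometry of the Banach space.

We have determined these orders, but not the exact constants. For real sums our bound is weaker than that of Choi and Klass \cite{CK97}. We do not know whether $D_1(d)/d$ and $d^2(q-D_p(d))$ converge as $d\to\infty$, nor what their limits would be.

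\begin{thebibliography}{ABPST13}

\bibitem[ABPST13]{ABPST13}
B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer and J.~Temme.
A trajectorial interpretation of Doob's martingale inequalities.
{\em Ann. Appl. Probab.}, 23(4):1494--1505, 2013.

\bibitem[AY79]{AY79}
J.~Az\'ema and M.~Yor.
Une solution simple au probl\`eme de Skorokhod.
In {\em S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, pages 90--115. Springer, 1979.

\bibitem[Bon70]{Bon70}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
{\em Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem[Bor79]{Bor79}
C.~Borell.
On the integrability of Banach space valued Walsh polynomials.
In {\em S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, pages 1--3. Springer, 1979.

\bibitem[Bou80]{Bou80}
J.~Bourgain.
Walsh subspaces of $L^p$-product spaces.
{\em S\'eminaire d'Analyse Fonctionnelle 1979--1980}, \'Ecole Polytechnique, 1980.

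\bibitem[CK97]{CK97}
K.~P. Choi and M.~J. Klass.
Some best possible prophet inequalities for convex functions of sums of independent variates and unordered martingale difference sequences.
{\em Ann. Probab.}, 25(2):803--811, 1997.

\bibitem[Dav70]{Dav70}
B.~Davis.
On the integrability of the martingale square function.
{\em Israel J. Math.}, 8:187--190, 1970.

\bibitem[dlPG99]{dlPG99}
V.~H. de la Pe\~na and E.~Gin\'e.
{\em Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem[dlPM94]{dlPM94}
V.~H. de la Pe\~na and S.~J. Montgomery-Smith.
Bounds on the tail probability of $U$-statistics and quadratic forms.
{\em Bull. Amer. Math. Soc.}, 31:223--227, 1994.

\bibitem[Doo53]{Doo53}
J.~L. Doob.
{\em Stochastic Processes}. Wiley, 1953.

\bibitem[EI20]{EI20}
A.~Eskenazis and P.~Ivanisvili.
Polynomial inequalities on the Hamming cube.
{\em Probab. Theory Related Fields}, 178:235--287, 2020.

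\bibitem[Gar73]{Gar73}
A.~M. Garsia.
{\em Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.

\bibitem[Jon83]{Jon83}
P.~W. Jones.
$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane.
{\em Acta Math.}, 150:137--152, 1983.

\bibitem[Kla89]{Kla89}
M.~J. Klass.
Maximizing $E\max_{1\le k\le n}S_k^+/ES_n^+$: a prophet inequality for sums of i.i.d. mean zero variates.
{\em Ann. Probab.}, 17:1243--1247, 1989.

\bibitem[Kla93]{Kla93}
M.~J. Klass.
Ratio prophet inequalities for convex functions of partial sums.
{\em Statist. Probab. Lett.}, 17:205--209, 1993.

\bibitem[KW92]{KW92}
S.~Kwapie\'n and W.~A. Woyczy\'nski.
{\em Random Series and Stochastic Integrals: Single and Multiple}. Birkh\"auser, 1992.

\bibitem[Lin91]{Lin91}
J.~Lin.
Divergence measures based on the Shannon entropy.
{\em IEEE Trans. Inform. Theory}, 37:145--151, 1991.

\bibitem[OD14]{OD14}
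R.~O'Donnell.
{\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[RW19]{RW19}
M.~Rzeszut and M.~Wojciechowski.
Hoeffding decomposition in $H^1$ spaces.
arXiv:1906.01405, 2019.

\bibitem[Rze19]{Rze19}
M.~Rzeszut.
Weighted and multivariate Johnson--Schechtman inequalities with application to interpolation theory.
arXiv:1906.01448, 2019.

\bibitem[Wil70]{Wil70}
H.~S. Wilf.
{\em Finite Sections of Some Classical Inequalities}. Springer, 1970.

\end{thebibliography}

\end{document}
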